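\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
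\DeclareMathOperator{\tr}{tr}

\title{Exposed boundary representations of matrix convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies the boundary representations that can be singled out by a linear pencil. On a metrizable compact matrix convex set, a generic pencil with compact coefficients is shown to expose exactly one free extreme point, that is, one boundary representation. This gives a Straszewicz-Klee theorem in which the matrix exposed points of Kriel and Klep-\v Strekelj are replaced by exposed boundary representations: these generate the set and are dense in its noncommutative Choquet boundary. Metrizability and pencils of infinite size are both needed, and density cannot be improved to equality, even for free spectrahedra.

The published characterization of matrix exposed points as the matrix extreme points that are ordinary exposed is shown to fail at every level $n\ge2$, already in two variables. It is replaced by an exact criterion, which restores the characterization for all exposing functionals outside a meagre set.
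\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The extreme points of a compact convex set generate it, and by Milman's theorem they lie in the closure of any other generating set. An extreme point is exposed if it is the only maximizer of some continuous linear functional. The theorem of Straszewicz \cite{St}, extended to normed spaces by Klee \cite{Kl}, says that the exposed points are dense in the extreme points. So linear functionals detect the smallest closed generating set. One explanation, due to Mazur \cite{Ma}, is that a generic functional has only one maximizer. For a matrix convex set the role of the smallest generating set is played by Arveson's boundary representations. In this article the theorems of Straszewicz, Klee and Mazur are extended to them.

\subsection{Matrix convex sets}
A \textbf{matrix convex set} $\bK=(K_n)_{n\in\N}$ in a locally convex space $V$ is a family of sets $K_n\subseteq M_n(V)$ that is stable under direct sums and conjugation by isometries. Unless stated otherwise, each $K_n$ is compact and $K_1$ has more than one point. By Webster-Winkler \cite[Proposition 3.5]{WW}, the continuous matrix affine functions on $\bK$ form an operator system $\cS$, and $K_n$ is the set of unital completely positive (ucp) maps $\cS\to\M_n=M_n(\C)$. We use this identification and take $V=\cS^*$ with the weak$^*$ topology; for normed $V$ see Remark \ref{rem:normed}. We call $\bK$ \textbf{metrizable} if $K_1$ is, or equivalently if $\cS$ is separable.

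A \textbf{pencil of size $n$} is a self-adjoint $L\in M_n(\cS)$, evaluated entrywise at points of $\bK$. On tuples of self-adjoint matrices it takes the familiar form $L(B)=L_0\otimes I+\sum_iL_i\otimes B_i$.

\subsubsection{Matrix extreme and matrix exposed points}
\begin{definition}[\cite{WW,Kr,KS}]
Let $A\in K_n$.

(a) $A$ is \textbf{matrix extreme} if, whenever $A=\sum_i\gamma_i^*A_i\gamma_i$ with $A_i\in\bK$, surjective $\gamma_i$ and $\sum_i\gamma_i^*\gamma_i=I$, all the $A_i$ are unitarily equivalent to $A$.

(b) $A$ is \textbf{matrix exposed} if some pencil $L\succeq0$ of size $n$ is singular, within $K_n$, precisely on the unitary orbit of $A$. We then say that $L$ \textbf{matricially exposes} $A$.
\end{definition}

The two main statements of Klep and \v Strekelj \cite{KS} on these points, which extend finite-dimensional statements of Kriel \cite{Kr}, are as follows.
\begin{enumerate}[(I)]
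\item \cite[Theorem A]{KS}: a point of $K_n$ is matrix exposed if and only if it is matrix extreme and an exposed point of $K_n$.
\item \cite[Theorem 3.14]{KS}: a compact matrix convex set in a normed space is the closed matrix convex hull of its matrix exposed points.
\end{enumerate}
Evert, Passer and \v Strekelj \cite[Section 3]{EPS} restate (I) and sharpen (II) by proving that the matrix exposed points are dense in the matrix extreme points.

\subsubsection{Free extreme points}
Matrix exposed points can be very redundant. For instance, the matrix convex hull of two Pauli matrices is generated by one point, but has a whole circle of matrix exposed points. To remove the redundancy one has to admit \textbf{operator points}, i.e., elements of
\[
K(H)=\{X:\cS\to B(H)\mid X\text{ ucp}\}
\]
for a nonzero Hilbert space $H$. A point $Y\in K(H')$ \textbf{dilates} $X\in K(H)$ if $H\subseteq H'$ and $X$ is the compression of $Y$ to $H$. The point $X$ is \textbf{maximal} if $H$ reduces each of its dilations, and \textbf{free extreme} if it is maximal and irreducible.

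Free extreme points correspond to the boundary representations of Arveson \cite{A69} and are the nc extreme points of Davidson-Kennedy \cite{DK19}. They generate $\bK$, by Arveson \cite{A08} in the metrizable case and by Davidson-Kennedy \cite{DK15} in general. It can happen that none of them is finite-dimensional \cite{Ev}. Peaking properties of boundary representations were studied in \cite{A10,Cl,CT,DP}; in particular, Arveson \cite{A10} showed that all boundary representations are peaking when $\cS$ lies in a matrix algebra. We are not aware of an earlier result that produces exposed boundary representations for general separable $\cS$.

\subsection{Main results}
Let $\KK$ denote the compact operators on $\ell^2$, and let $\cP$ be the real Banach space of self-adjoint elements of the minimal tensor product $\KK\otimes\cS$. Thus $\cP$ is the closure of the finite self-adjoint matrices over $\cS$. For $Y\in K(H)$, the operator $T(Y)=(\mathrm{id}\otimes Y)(T)$ acts on $\ell^2\otimes H$. By a \textbf{pencil} we mean $L=I-T$ with $T\in\cP$. A pencil $L$ of finite size is identified with $L\oplus I$.

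\begin{definition}\label{def:fexp}
An operator point $X$ is \textbf{free exposed} if there is a pencil $L$, said to \textbf{expose} $X$, such that:
\begin{enumerate}[(a)]
\item $L(Y)\succeq0$ for all operator points $Y$;
\item $\ker L(Y)\ne\{0\}$ if and only if $X$ is unitarily equivalent to a direct summand of $Y$;
\item $\ker L(X)$ is one-dimensional.
\end{enumerate}
\end{definition}

Free exposed points are free extreme. The finite-dimensional ones are exactly the points that are both free extreme and matrix exposed (Proposition \ref{prop:basic}). We write $\pi_X$ for the boundary representation of $\cA=C^*(\cS)$ that extends a free extreme point $X$.

\begin{thmA}[The Straszewicz-Klee theorem for free exposed points]\label{thmA}
Let $\bK$ be a metrizable compact matrix convex set.
\begin{enumerate}[\rm(a)]
\item $\bK$ is the closed matrix convex hull of the finite-dimensional compressions of its free exposed points. The direct sum of the free exposed points is completely isometric on $\cS$.
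\item Every matrix extreme point in $K_n$ is a limit of $n$-dimensional compressions of free exposed points.
\item The free exposed points are dense in the free extreme points. That is, if $X\in K(H)$ is free extreme and $h_1,\dots,h_m\in H$, then there are free exposed points $X_k$ and vectors $h^k_i$ with
\[
\ip{\pi_{X_k}(a)h_j^k}{h_i^k}\to\ip{\pi_X(a)h_j}{h_i}\qquad(a\in\cA,\ 1\le i,j\le m).
\]
\end{enumerate}
\end{thmA}

Theorem \ref{thmA} is deduced from the next result, where $\lambda(T)$ is the maximum of the spectrum of $T$.

\begin{thmA}\label{thmB}
Let $\bK$ be metrizable. There is a dense $G_\delta$ set $\mathcal G\subseteq\cP$ such that for each $T\in\mathcal G$ we have $\lambda(T)>0$ and the pencil $L=I-T/\lambda(T)$ exposes a free exposed point $X$.

Moreover, $X$ is a limit of matrix exposed points. If $\xi\in\ker L(X)$ is a unit vector, there are matrix exposed points $A_n$ and unit vectors $\zeta_n$ with $\ip{R(A_n)\zeta_n}{\zeta_n}\to\ip{R(X)\xi}{\xi}$ for all $R\in\cP$.
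\end{thmA}

Theorem \ref{thmB} implies (II). It also implies Arveson's existence theorem \cite{A08}, with a proof that needs neither direct integrals nor successive dilations. One half of the proof is Mazur's argument. The other half is the observation that the rows of a generic $T$ approximate all rows over $\cS$, which forces the components of any eigenvector of $T(Y)$ to span a reducing subspace of $Y$.

Subsection \ref{sec:sharp} rules out three natural strengthenings. A weakly compact matrix convex set in a nonseparable Hilbert space may have no free exposed points. Pencils of finite size may be unable to single out any boundary representation. Finally, a free spectrahedron may have free extreme points that are not free exposed. We do not obtain an intrinsic description of the infinite-dimensional free exposed points.

\subsubsection{Matrix extreme points that are ordinary exposed}
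Statement (I) cannot be extended to free exposed points, because its ``if'' part is already false as it stands.

\begin{thmA}\label{thmC}
For every $n\ge2$ there are a compact matrix convex set $\bK$ of pairs of self-adjoint matrices and a point of $K_n$ that is free extreme, matrix extreme and exposed in $K_n$, but not matrix exposed.
\end{thmA}

This range is complete: (I) holds for $n=1$, and in one self-adjoint variable all matrix extreme points lie at level one \cite[Example 2.2]{WW}. Remark \ref{rem:gap} locates the faulty step in the earlier proof.

To state the correct form of (I), associate to a self-adjoint $T\in M_n(\cS)$ the functions
\[
\varphi_T(\psi)=\sum_{i,j}\ip{\psi(T_{ij})e_j}{e_i},\qquad
h_T(P)=\max_{B\in K_n}\varphi_T(P^{1/2}BP^{1/2}),
\]
defined for linear $\psi:\cS\to\M_n$ and positive semidefinite $P\in\M_n$. The $\varphi_T$ are the continuous real linear functionals on the self-adjoint part of $M_n(V)$. We say that $\varphi_T$ \textbf{exposes} $A$ if $A$ is its only maximizer in $K_n$. Put $\Delta=\{P\succeq0\mid\tr P=n\}$ and
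\[
Z_T=\{P\in\Delta\mid h_T\text{ is affine on the segment }[I,P]\}.
\]
This is a compact convex set containing $I$ (Lemma \ref{lem:h}).

\begin{thmA}\label{thmD}
Let $\bK$ be any compact matrix convex set and $A\in K_n$.
\begin{enumerate}[\rm(a)]
\item If $\varphi_T$ exposes $A$, then $A$ is matrix extreme if and only if $I$ is an extreme point of $Z_T$.
\item $A$ is matrix exposed if and only if it is exposed by some $\varphi_T$ with $Z_T=\{I\}$.
\item For all $T$ outside a meagre set, $I$ is extreme in $Z_T$ only if $Z_T=\{I\}$. For these $T$, a point exposed by $\varphi_T$ is matrix exposed if and only if it is matrix extreme.
\end{enumerate}
\end{thmA}

\subsection{Reader's guide}
Section \ref{sec:prelim} lists the known results we use and some facts on kernels of pencils. Section \ref{sec:free} contains the proofs of Theorems \ref{thmB} and \ref{thmA}, an application to peaking representations, and the examples showing sharpness. Theorems \ref{thmC} and \ref{thmD} are proved in Section \ref{sec:interplay}, which is independent of Section \ref{sec:free}.

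\section{Preliminaries}\label{sec:prelim}

Fix any unital $C^*$-algebra $\cA$ generated by a copy of $\cS$. By the theorems of Arveson and Stinespring, each operator point is a compression of a representation of $\cA$. A linear map $\cS\to B(H)$ is an operator point exactly when its finite-dimensional compressions lie in $\bK$. Since $\cS$ is self-adjoint, invariant subspaces of operator points are reducing.

\begin{theorem}\label{thm:known}
The following results are known.
\begin{enumerate}[\rm(a)]
\item {\rm\cite{DM,A08}} An operator point is maximal if and only if it has a unique ucp extension to $\cA$ and this extension is a representation.
\item {\rm\cite{F}} Each completely positive (cp) map $\psi:\cS\to\M_n$ equals $\psi(1)^{1/2}B\psi(1)^{1/2}$ for some $B\in K_n$. A point of $K_n$ is matrix extreme if and only if it is an extreme point of the set of cp maps $\psi$ with $\tr\psi(1)=n$.
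\item {\rm\cite{EW,WW}} If $\bK'\subseteq\bK$ is nonempty, closed and matrix convex and $A\in K_n\setminus K'_n$, then some self-adjoint $T\in M_n(\cS)$ satisfies $T(B)\preceq0$ on $\bK'$ and $T(A)\not\preceq0$.
\item {\rm\cite[Chapter 6]{Pa}} The map sending $\psi$ to $T\mapsto\varphi_T(\psi)$ is an affine homeomorphism from the cp maps $\psi:\cS\to\M_n$ with $\tr\psi(1)=1$ onto the states of $M_n(\cS)$.
\end{enumerate}
\end{theorem}

\subsection{Kernels of pencils}
The \textbf{support} of $\eta=\sum_ie_i\otimes\eta_i\in\ell^2\otimes H$ is the closed span $[\eta]$ of the components $\eta_i$. For $Y\in K(H)$ put
\[
\omega_{Y,\eta}(R)=\ip{R(Y)\eta}{\eta}\qquad(R\in\KK\otimes\cS).
\]
This functional is unchanged if $Y$ is compressed to $[\eta]$. Each state of $\KK\otimes\cA$ or $M_n(\cA)$ is a vector state of $\mathrm{id}\otimes\pi$ for a representation $\pi$ of $\cA$, and $\pi$ can be taken irreducible if the state is pure.

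If $L\succeq0$ is a pencil, $W$ is an isometry and $X=W^*YW$, then positivity gives
\begin{equation}\label{eq:ker}
L(X)\eta=0\iff L(Y)(I\otimes W)\eta=0.
\end{equation}

\begin{lemma}\label{lem:moments}
Suppose $X\in K(H)$, $[\xi]=H$ and $\omega_{X,\xi}=\omega_{Y,\eta}$. Then there is an isometry $W$ from $H$ onto $[\eta]$ with $\eta=(I\otimes W)\xi$ and $W^*YW=X$.
\end{lemma}

\begin{proof}
Evaluation at $E_{ij}\otimes s$ gives $\ip{X(s)\xi_j}{\xi_i}=\ip{Y(s)\eta_j}{\eta_i}$. For $s=1$ this shows that $\xi_i\mapsto\eta_i$ extends to an isometry $W$. For general $s$ it says that $W^*Y(s)W=X(s)$.
\end{proof}

The next lemma is \cite[Remark 3.2(c), Proposition 3.4]{KS}. We recall the short argument.

\begin{lemma}\label{lem:mexp}
If $L$ matricially exposes $A\in K_n$, then $L(B)\succ0$ for $B\in K_r$ with $r<n$, and $\ker L(A)$ is spanned by one vector, whose support is $\C^n$.
\end{lemma}

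\begin{proof}
If $L(B)$ were singular, then $B\oplus x\oplus\dots\oplus x\in K_n$ would be unitarily equivalent to $A$ for each $x\in K_1$. Comparing traces, $K_1$ would be a single point. By \eqref{eq:ker}, every nonzero vector in $\ker L(A)$ therefore has support $\C^n$, i.e., is invertible when viewed as an $n\times n$ matrix. A complex space of matrices of dimension at least two contains a nonzero singular matrix.
\end{proof}

\section{Free exposed points}\label{sec:free}

We first relate free exposed points to the other kinds of boundary points. We then prove Theorem \ref{thmB}, deduce Theorem \ref{thmA}, and examine the hypotheses.

\subsection{Basic properties}

\begin{proposition}\label{prop:basic}
Let $L$ expose $X\in K(H)$ and let $\xi$ be a unit vector in $\ker L(X)$.
\begin{enumerate}[\rm(a)]
\item $[\xi]=H$. In particular, $H$ is separable.
\item $X$ is free extreme.
\item $X$ is the only zero in $K(H)$ of the nonnegative affine function $Y\mapsto\ip{L(Y)\xi}{\xi}$.
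\item If $\dim H=n<\infty$, then $X$ is exposed by a pencil of size $n$, and is matrix exposed.
\end{enumerate}
Conversely, a point of $K_n$ that is free extreme and matrix exposed is free exposed.
\end{proposition}

\begin{proof}
(a) The pencil $L$ has a kernel at the compression of $X$ to $[\xi]$, so this compression has a summand equivalent to $X$. Hence there is an isometry $W:H\to[\xi]$ with $W^*XW=X$. By \eqref{eq:ker}, $(I\otimes W)\xi$ is a unimodular multiple of $\xi$, so $W$ maps $[\xi]$ onto $[\xi]$. As $W$ is injective, $H=[\xi]$.

(b), (c) If $Q$ commutes with $X(\cS)$, then $(I\otimes Q)\xi\in\C\xi$, so $Q$ is scalar by (a). Thus $X$ is irreducible. By Zorn's lemma, any operator point $Y$ is a direct sum of copies of $X$ and a part having no summand equivalent to $X$. On the latter part $L$ has no kernel. It follows that
\begin{equation}\label{eq:kerform}
\ker L(Y)=\{(I\otimes W)\xi\mid W\text{ bounded},\ Y(s)W=WX(s)\text{ for all }s\in\cS\}.
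\end{equation}
Suppose $Y\in K(H')$ with $H\subseteq H'$ and $L(Y)\xi=0$. By \eqref{eq:kerform} and (a), the inclusion $H\to H'$ intertwines $X$ and $Y$. For $H'=H$ this is (c). By \eqref{eq:ker} it also applies to every dilation $Y$ of $X$, so $X$ is maximal.

(d) Here $\xi\in E\otimes H$ for an $n$-dimensional $E\subseteq\ell^2$. By \eqref{eq:kerform}, compressing the coefficients of $L$ to $E$ changes none of the kernels.

For the converse let $L$ matricially expose a free extreme point $A$, and let $L(Y)\eta=0$ with $\eta\neq0$. The compression of $Y$ to $[\eta]$ has size at most $n$, so it is unitarily equivalent to $A$ by \eqref{eq:ker} and Lemma \ref{lem:mexp}. By maximality it is a summand of $Y$. Lemma \ref{lem:mexp} also gives condition (c) of Definition \ref{def:fexp}.
\end{proof}

\subsection{Generic pencils}
For $n\in\N$ let $\Omega_n$ be the set of all $\omega_{Y,\eta}$ with $\|\eta\|=1$ and $\eta_i=0$ for $i>n$. Let $\Omega_\infty$ be the set of all $\omega_{Y,\eta}$ with $\|\eta\|=1$. The functions
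\[
\lambda_n(T)=\sup_{\omega\in\Omega_n}\omega(T)\qquad(n\le\infty)
\]
are convex and $1$-Lipschitz on $\cP$, and $\lambda_n$ increases to $\lambda_\infty=\lambda$. Theorem \ref{thmB} rests on two lemmas, the first of which is Mazur's argument \cite{Ma}.

\begin{lemma}\label{lem:mazur}
Let $n\le\infty$ and $R\in\cP$. All $T$ in a dense $G_\delta$ subset of $\cP$ have the following property. If $\omega_k,\omega_k'\in\Omega_n$ and both $\omega_k(T)$ and $\omega'_k(T)$ tend to $\lambda_n(T)$, then $\omega_k(R)-\omega_k'(R)\to0$.
\end{lemma}

\begin{proof}
For $m\in\N$ consider the open set of all $T$ such that
\[
\lambda_n(T+tR)+\lambda_n(T-tR)<2\lambda_n(T)+t/m\quad\text{for some }t>0.
\]
It is dense, since a convex function on a line parallel to $R$ is differentiable outside a countable set. For $T$ in this set,
\[
\omega_k(T)+\omega'_k(T)+t\,|\omega_k(R)-\omega'_k(R)|<2\lambda_n(T)+t/m,
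\]
so $\limsup_k|\omega_k(R)-\omega'_k(R)|\le1/m$. Now intersect over $m$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $s\in\cS$. All $T$ in a dense $G_\delta$ subset of $\cP$ have the following property. If $Y$ is an operator point and $\eta$ is an eigenvector of $T(Y)$, then $Y(s)[\eta]\subseteq[\eta]$.
\end{lemma}

\begin{proof}
For $i,m\in\N$ let $\mathcal O_{i,m}$ be the set of $T\in\cP$ for which there are $N\in\N$ and $c>0$ with
\begin{equation}\label{eq:row}
\|c\,(E_{1N}\otimes1)T-E_{1i}\otimes s\|<1/m.
\end{equation}
This set is open. To see that it is dense, let $T_0\in M_n(\cS)$ be self-adjoint with $n\ge i$, put $N=n+1$ and consider
\[
T=T_0+\varepsilon\,(E_{Ni}\otimes s+E_{iN}\otimes s^*)\qquad(\varepsilon>0).
\]
Then $(E_{1N}\otimes1)T=\varepsilon E_{1i}\otimes s$, so \eqref{eq:row} holds with $c=1/\varepsilon$.

Let $T\in\bigcap_{i,m}\mathcal O_{i,m}$ and $T(Y)\eta=\mu\eta$. Evaluate the element in \eqref{eq:row} at $Y$ and apply it to $\eta$. Since $\mathrm{id}\otimes Y$ is contractive, we get
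\[
\|c\mu\,\eta_N-Y(s)\eta_i\|\le\|\eta\|/m.
\]
As $m$ is arbitrary, $Y(s)\eta_i\in[\eta]$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The set $\{\lambda>0\}$ is open. It is dense because we may add $\varepsilon E_{NN}\otimes1$, with $N$ large, to a finite matrix. Choose a countable dense set $D\subseteq\cS$. Let $\mathcal G$ be the intersection of $\{\lambda>0\}$, the sets from Lemma \ref{lem:rows} for $s\in D$, and the sets from Lemma \ref{lem:mazur} for all $n\le\infty$ and all real and imaginary parts $R$ of the elements $E_{ij}\otimes s$ with $s\in D$. By Baire's theorem $\mathcal G$ is a dense $G_\delta$. Fix $T\in\mathcal G$. By linearity and continuity, the conclusions of both lemmas hold for $T$ with arbitrary $R$ and $s$. In particular, for each $n\le\infty$ at most one element of $\Omega_n$ takes the value $\lambda_n(T)$ at $T$.

The pencil $L=I-T/\lambda(T)$ is positive. On the compact convex set of positive contractive functionals on $\KK\otimes\cA$, evaluation at $T$ attains its maximum $\lambda(T)>0$ at an extreme point, which is a pure state. This gives an irreducible representation $\pi$ of $\cA$ on a space $H$ and a unit vector $\xi$ such that $L(X)\xi=0$ for $X=\pi|_\cS$. Since $\cS$ generates $\cA$, the point $X$ is irreducible. The subspace $[\xi]$ is invariant by Lemma \ref{lem:rows}, so $[\xi]=H$.

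Let $Y$ be any operator point and $\eta\in\ker L(Y)$ a unit vector. Then $\omega_{Y,\eta}(T)=\lambda(T)$, so $\omega_{Y,\eta}=\omega_{X,\xi}$. Lemma \ref{lem:moments} provides an isometry $W$ onto $[\eta]$ with $W^*YW=X$ and $\eta=(I\otimes W)\xi$. By Lemma \ref{lem:rows}, $[\eta]$ reduces $Y$. Hence $YW=WX$, and $X$ is equivalent to a summand of $Y$. If $Y=X$, then $W$ is scalar by irreducibility, so $\ker L(X)=\C\xi$. Thus $L$ exposes $X$.

Now let $n<\infty$. The supremum $\lambda_n(T)$ is attained at a state of $M_n(\cA)$. After compressing to the support, it is attained at $\omega_{A_n,\zeta_n}\in\Omega_n$, where $A_n\in K_r$, $r\le n$ and $[\zeta_n]=\C^r$. We have $\zeta_n\in E\otimes\C^r$ for an $r$-dimensional $E\subseteq\C^n$. The compression $L'$ of $\lambda_n(T)I-T$ to $E$ is a positive pencil of size $r$ that is singular at $A_n$. If $B\in K_r$ and $\eta\in\ker L'(B)$ is a unit vector, then $\omega_{B,\eta}=\omega_{A_n,\zeta_n}$ by uniqueness. So $B$ is unitarily equivalent to $A_n$ by Lemma \ref{lem:moments}, and $A_n$ is matrix exposed. Finally, $\omega_{A_n,\zeta_n}(T)=\lambda_n(T)\to\lambda(T)$, so $\omega_{A_n,\zeta_n}\to\omega_{X,\xi}$ pointwise by Lemma \ref{lem:mazur} for $\Omega_\infty$.
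\end{proof}

\subsection{The Straszewicz-Klee theorem for free exposed points}
We pass from states of $M_n(\cS)$ to matrix states in the usual way; cf.\ \cite{WW,Kls,DK15}.

\begin{proof}[Proof of Theorem \ref{thmA}]
We claim that for self-adjoint $T_0\in M_n(\cS)$,
\begin{equation}\label{eq:norming}
\lambda_n(T_0)=\sup\{\omega_{X,\eta}(T_0)\mid X\in K(H)\text{ free exposed},\ \eta\in\C^n\otimes H,\ \|\eta\|=1\}.
\end{equation}
After adding a constant we may assume $T_0\succeq I_n$, so that $\lambda(T_0)=\lambda_n(T_0)\ge1$. Given $0<\varepsilon<1/2$, choose $T\in\mathcal G$ with $\|T-T_0\|<\varepsilon$, and let $X,\xi$ be as in Theorem \ref{thmB}. Then $\omega_{X,\xi}(T_0)>\lambda(T_0)-2\varepsilon>0$. The left side depends only on the first $n$ components of $\xi$, and normalizing these cannot decrease it. This proves \eqref{eq:norming}.

(a) Let $\bK'$ be the closed matrix convex hull in question. If $T_0\preceq0$ on $\bK'$, then compressing $X$ to $[\eta]$ in \eqref{eq:norming} shows $T_0\preceq0$. So $\bK'=\bK$ by Theorem \ref{thm:known}(c). Likewise, the direct sum $\rho$ of the free exposed points, one from each equivalence class, is a unital complete order embedding. Hence it is completely isometric.

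(b) By \eqref{eq:norming} and the Hahn-Banach theorem, the states appearing there have the whole state space of $M_n(\cS)$ as their closed convex hull. By Milman's theorem, every extreme state is a limit of them. Let $A\in K_n$ be matrix extreme. By Theorem \ref{thm:known}(b),(d) we obtain $A/n=\lim_k\gamma_k^*X_k\gamma_k$, where $X_k\in K(H_k)$ is free exposed and $\gamma_k:\C^n\to H_k$. Evaluation at $1$ gives $\gamma_k^*\gamma_k\to I/n$. So $W_k=\gamma_k(\gamma_k^*\gamma_k)^{-1/2}$ is an isometry for large $k$, and $W_k^*X_kW_k\to A$.

(c) Extend $\rho$ to $\cA$ as the direct sum of the corresponding boundary representations. By (a) and Arveson's extension theorem there is a ucp map $\Psi$ on $\rho(\cA)$ with $\Psi\circ\rho=X$ on $\cS$. By Theorem \ref{thm:known}(a), $\Psi\circ\rho=\pi_X$, so $\Psi$ is an irreducible representation. We may assume $\sum_i\|h_i\|^2=1$. Then $(h_i)_i$ defines a pure state of the separable $C^*$-algebra $M_m(\rho(\cA))$. The vector states of the individual summands of $\rho$ detect positivity in this algebra. By the Hahn-Banach and Milman theorems again, every pure state is a weak$^*$ limit of a sequence of them.
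\end{proof}

\begin{remark}\label{rem:normed}
(a) By the second part of Theorem \ref{thmB}, formula \eqref{eq:norming} also holds with matrix exposed points in place of free exposed points. The proof of (a) then gives statement (II).

(b) Let $\bK$ be a compact set in a normed space $V$, as in (II); it is then metrizable. The exposing pencils can be chosen of the form $I-\alpha-\re\Phi$, with $\alpha\in\KK$ self-adjoint and $\Phi:V\to\KK$ bounded and linear. Indeed, run the Baire argument in the Banach space of pairs $(\alpha,(f_{ij}))$ with $f_{ij}\in V^*$ and $\sum\|f_{ij}\|<\infty$. Choose $D$ in the span of $1$, the elements of $V^*$ and their adjoints, which is dense in $\cS$. All perturbations used above are finite matrices over this span, so the open sets remain dense.
\end{remark}

Following \cite{A10}, an irreducible representation $\pi$ of $\cA$ is \textbf{peaking} if some finite matrix $R$ over $\cS$ satisfies $\|R(\pi)\|>\|R(\sigma)\|$ for all irreducible $\sigma$ inequivalent to $\pi$.

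\begin{corollary}
If $\cS$ is separable and all irreducible representations of $\cA$ are finite-dimensional, then the peaking boundary representations completely norm $\cS$ and are dense in the set of all boundary representations.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:basic}(d), each free exposed $X$ is exposed by a finite pencil $L$. At any other irreducible representation, $L$ is a positive definite matrix. So $R=\|L\|I-L$ peaks at $\pi_X$, and Theorem \ref{thmA} applies.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{example}[Metrizability is needed]
Let $\Gamma$ be uncountable, and let $K_n$ consist of the families $(B_j)_{j\in\Gamma}$ in $\M_n$ with $\sum_jB_jB_j^*\preceq I$. This is a weakly compact matrix convex set in $\ell^2(\Gamma)$, and its operator points are the row contractions $(X_j)_{j\in\Gamma}$. Suppose $X$ acts on a separable space $H$. Since $\sum_j\|X_j^*h\|^2<\infty$ for each $h$, some $X_j$ vanishes. For a unit vector $h\in H$, the operators
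\[
Y_j=\begin{pmatrix}0&0\\h^*&0\end{pmatrix},\qquad Y_i=X_i\oplus0\quad(i\ne j)
\]
on $H\oplus\C$ form a row contraction that dilates $X$ and is not reduced by $H$. By Proposition \ref{prop:basic}, $\bK$ has no free exposed points.
\end{example}

Next, finite pencils do not suffice, even if condition (b) of Definition \ref{def:fexp} is imposed only on free extreme points $Y$.

\begin{proposition}
Let $\bK$ be the free spectrahedron of contractive $2\times3$ block matrices. If a finite pencil $L\succeq0$ has a kernel at some operator point, then it has a kernel at uncountably many inequivalent free extreme points.
\end{proposition}

\begin{proof}
An operator point that is a unitary $H^3\to H^2$ is clearly maximal. Each $B\in\bK$ dilates to such a point. Indeed, take a unitary dilation of the rectangular contraction $B$, embed its two additional finite-dimensional spaces in $(\ell^2)^3$ and $(\ell^2)^2$, and add any unitary between their orthogonal complements. So we may take for $\cA$ the universal $C^*$-algebra generated by the entries of a $2\times3$ unitary $u$.

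Let $L$ have size $m$. By \eqref{eq:ker} there are $A\in K_n$ and a unit vector $\xi\in\ker L(A)$ with $[\xi]=\C^n$. Choose a unit vector $k=(k_1,k_2,k_3)\in(\C^n)^3$ with $Ak=0$, and fix $z\in\C$ with $|z|=1$. Dilate $A$ to a point $B$ on $\C^n\oplus\C h$, where $\|h\|=1$, as follows. Let $B=A$ on $(\C^n)^3\ominus\C k$, and put
\[
Bk=(0,h),\qquad B(h,0,0)=(zh,0),\qquad B(0,h,0)=B(0,0,h)=0.
\]
This is a contraction. A unitary dilation $U$ of $B$ agrees with $B$ at $k$ and at $(h,0,0)$. Thus $U_{11}h=zh$ and $h=\sum_jU_{2j}k_j$. Since $k_j\in[\xi]$, we have $h=b(U)\xi$ for a row $b\in M_{1,m}(\cS)$.

The states of $M_m(\cA)$ that vanish on the positive elements $L$ and $b^*(1-\re\bar zu_{11})b$ form a compact face. It contains the state given by $U$ and $\xi$, which is nonzero on $b^*b$. So some extreme point of the face is nonzero on $b^*b$. This pure state gives an irreducible $\pi$ and a vector $\eta\in\ker L(\pi)$ such that $b(\pi)\eta$ is an eigenvector of $\pi(u_{11})$ for the eigenvalue $z$. The point $\pi(u)$ is free extreme and acts on a separable space. A contraction on such a space has only countably many unimodular eigenvalues, because the corresponding eigenspaces are orthogonal. Hence uncountably many classes occur as $z$ varies.
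\end{proof}

Finally, let $\bK$ be the free spectrahedron of pairs of contractions, so that $\cS\subseteq C^*(\mathbb F_2)$. Let $\mathcal U$ be the Polish space of pairs of unitaries on $\ell^2$, with the strong topology. Every $U\in\mathcal U$ is maximal, and is the only maximizer in $K(\ell^2)$ of $Y\mapsto\sum_{i,k}2^{-k}\re\ip{Y_ie_k}{U_ie_k}$.

\begin{proposition}
A generic $U\in\mathcal U$ is free extreme but not free exposed.
\end{proposition}

\begin{proof}
Call a pair \emph{simple} if it is unitarily equivalent to $W\otimes I$ on $\C^m\otimes L^2[0,1]$, where $W$ is a pair of unitary matrices. Any pair agrees with a simple pair on a prescribed finite-dimensional subspace, so simple pairs are dense.

By Kaplansky's density theorem, $U$ is irreducible if and only if for all $i,j,m$ some contraction $p\in C^*(\mathbb F_2)$ satisfies $\|(p(U)-E_{ij})e_l\|<1/m$ for $l\le m$. This is a $G_\delta$ condition. It is also dense. Starting from a simple pair, perturb $U_1$ in norm to be diagonal with distinct eigenvalues. Choose a bounded self-adjoint $M$ such that $U_2e^{\mathrm iM}$ has no zero entries in this eigenbasis. By analyticity the same holds for $U_2e^{\mathrm itM}$ for all but countably many $t$, and the resulting pairs are irreducible.

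Write $\mathbf 1=(1,1)\in K_1$. Let $\mathcal F_{n,k}$ be the set of all $F=\sum_{w\in\mathbb F_2}F_w\otimes w$ with $F_w\in\M_n$, $\|F_w\|\le k\,5^{-|w|}$ and $|\det F(\mathbf 1)|\ge1/k$. There are $4\cdot3^{d-1}$ words of length $d\geq1$, so $\mathcal F_{n,k}$ is norm compact in $M_n(C^*(\mathbb F_2))$. For a standard basis vector $f$ of $\C^n\otimes\ell^2$ put
\[
\mathcal C_{n,k,f}=\{U\mid F(U)\eta=0\text{ for some }F\in\mathcal F_{n,k}\text{ and }\eta\text{ with }\|\eta\|\le1,\ |\ip{\eta}{f}|\ge1/k\}.
\]

Suppose $L=I-T$ exposes $U\in\mathcal U$. Then $L(\mathbf 1)$ is injective. Split $\ell^2$ after $n$ coordinates, with $n$ so large that the lower right corners of the five compact coefficients of $T$ have norm at most $1/25$. Consider the Schur complement
\[
F=I-T_{11}-T_{12}\sum_{d\ge0}T_{22}^{\,d}\,T_{21}.
\]
The term $T_{22}^{\,d}$ involves words of length at most $d$, and the norms of its coefficients sum to at most $5^{-d}$. So $\|F_w\|=O(5^{-|w|})$. At pairs of unitaries, $F$ and $L$ have isomorphic kernels. Hence $F(\mathbf 1)$ is invertible, $F(U)$ has a kernel, and $U$ lies in some $\mathcal C_{n,k,f}$.

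It remains to show that $\mathcal C_{n,k,f}$ is closed with empty interior. If $U^j\to U$ with witnesses $F^j,\eta^j$, pass to a subsequence along which $F^j\to F$ in norm and $\eta^j\to\eta$ weakly. Then $F^j(U^j)^*\to F(U)^*$ strongly, so $F(U)\eta=0$ and the set is closed.

Now take a simple pair $W\otimes I$. Write $W_i=e^{\mathrm iM_i}$ and $W(t)=(e^{\mathrm itM_1},e^{\mathrm itM_2})$. For $F\in\mathcal F_{n,k}$, the series $F(W(t))$ converges uniformly on a strip around the real axis. So $\det F(W(t))$ is analytic, and it is nonzero at $t=0$. Let $U^\varepsilon$ be multiplication by $t\mapsto W(1-\varepsilon t)$ on $\C^m\otimes L^2[0,1]$, where $\varepsilon>0$. Then $F(U^\varepsilon)$ is injective for every $F\in\mathcal F_{n,k}$, while $U^\varepsilon\to W\otimes I$ as $\varepsilon\to0$.
\end{proof}

\section{Matrix exposed points and ordinary exposed points}\label{sec:interplay}

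In this section we disprove (I) and prove its replacement.

\subsection{A counterexample at every level}
The idea is to let a curve approach a matrix extreme point in a direction that forces each supporting pencil to be singular at a scalar point as well. The corresponding cp map is not a multiple of a unital one, so it is invisible in $K_n$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Identify a self-adjoint pair $(Y_1,Y_2)$ with $Y=Y_1+\mathrm iY_2$. A pencil then has the form
\[
M(Y)=M_0\otimes I+M_1\otimes Y+M_1^*\otimes Y^*.
\]
Let $J=\sum_{k<n}E_{k,k+1}\in\M_n$, let $w=n^{-1/2}(1,\dots,1)^{\mathsf T}$ and $Q=ww^*$. For $0\le t\le1$ put
\[
G_t=(1+t^2)I-tQ\succ0,\qquad A_t=G_t^{-1/2}(J-tQ)G_t^{-1/2}.
\]
Then $A_0=J$, and every pencil satisfies
\begin{equation}\label{eq:curve}
(I\otimes G_t^{1/2})\,M(A_t)\,(I\otimes G_t^{1/2})=M(J)-t\,M(1)\otimes Q+t^2M_0\otimes I.
\end{equation}

\emph{Step 1: the set.} Put $c=\cos\frac\pi{n+1}>0$ and $L(Y)=cI-\re(J\otimes Y)$. The largest eigenvalue of $\re J$ is $c$. It is simple, with eigenvector $v=(v_k)$, where $v_k=\sin\frac{k\pi}{n+1}>0$. The matrix $J\otimes J$ is the direct sum of a copy of $J$ on the span of the $e_k\otimes e_k$ and of shorter Jordan blocks. Hence $L(1)\succeq0$, $L(J)\succeq0$ and
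\[
\ker L(1)=\C v,\qquad\ker L(J)=\C\xi,\qquad\xi=\sum_kv_k\,e_k\otimes e_k.
\]
Since $Qe_k=n^{-1/2}w$ for all $k$, we have $(L(1)\otimes Q)\xi=n^{-1/2}L(1)v\otimes w=0$. So there is $t_0\in(0,1]$ with $L(J)-tL(1)\otimes Q\succeq0$ for $0\le t\le t_0$. (For $n=2$ one can take $t_0=1/2$.) As $G_t\preceq2I$, identity \eqref{eq:curve} gives
\begin{equation}\label{eq:strict}
L(A_t)\succeq\tfrac c2\,t^2I\qquad(0\le t\le t_0).
\end{equation}
Let $\mathcal B=\C\oplus C([0,t_0],\M_n)$ and $y=1\oplus(t\mapsto A_t)\in\mathcal B$. Define
\[
K_r=\{\Psi(y)\mid\Psi:\mathcal B\to\M_r\text{ ucp}\}.
\]
This is a compact matrix convex set with $\cS=\operatorname{span}\{1,y,y^*\}$. It contains $1$ and the $A_t$ for $t\le t_0$, and $L\succeq0$ on it. Its operator points are the compressions of the operators $\sigma(y)$, where $\sigma$ is a unital representation of $\mathcal B$.

\emph{Step 2: $J$ is exposed in $K_n$ and free extreme.} Let $\sigma$ act on $H$, and let $W:\C^n\to H$ be an isometry with $L(\sigma(y))(I\otimes W)\xi=0$. We claim that
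\begin{equation}\label{eq:intertwine}
\sigma(y)W=WJ,\qquad\sigma(y)^*W=WJ^*.
\end{equation}
The central elements $1\oplus0$ and $\tau=0\oplus(t\mapsto tI)$ split $H$ into reducing subspaces
\[
H=H_1\oplus(\C^n\otimes H_0)\oplus H_+.
\]
Here $\sigma(y)=I$ on $H_1$, $\sigma(y)=J\otimes I$ on $\C^n\otimes H_0$, and $\sigma(\tau)$ is injective on $H_+$. By \eqref{eq:strict}, $L$ has no kernel on the last summand. Therefore
\[
(I\otimes W)\xi=v\otimes h_1+\xi\otimes h_0\qquad\text{for some }h_1\in H_1,\ h_0\in H_0.
\]
Comparing components and dividing by $v_k$ gives $We_k=h_1+e_k\otimes h_0$. Now $0=\ip{We_1}{We_2}=\|h_1\|^2$. Thus $We_k=e_k\otimes h_0$, which proves \eqref{eq:intertwine}.

If $Y=W^*\sigma(y)W\in K_n$ and $\ip{L(Y)\xi}{\xi}=0$, then $Y=J$ by \eqref{eq:intertwine}. So the functional $Y\mapsto\re\ip{(J\otimes Y)\xi}{\xi}$ exposes $J$ in $K_n$.

If $\widetilde W^*\sigma(y)\widetilde W$ dilates $J$, apply \eqref{eq:intertwine} to the restriction of $\widetilde W$ to $\C^n$ to see that $\C^n$ is reducing. As $J$ is irreducible, it is free extreme. It is then matrix extreme. Indeed, if $J=\sum_i\gamma_i^*B_i\gamma_i$ with $\sum_i\gamma_i^*\gamma_i=I$, maximality gives $B_i\gamma_i=\gamma_iJ$ and $B_i^*\gamma_i=\gamma_iJ^*$. So $\gamma_i^*\gamma_i$ is scalar, and a surjective $\gamma_i$ is a multiple of a unitary.

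\emph{Step 3: $J$ is not matrix exposed.} Let $M$ be a finite pencil that is positive semidefinite on $\bK$, and let $M(J)\eta=0$ with $\eta\ne0$. Write $(I\otimes Q)\eta=x\otimes w$. By \eqref{eq:curve},
\[
0\le-t\ip{M(1)x}{x}+t^2\ip{(M_0\otimes I)\eta}{\eta}\qquad(0\le t\le t_0).
\]
Dividing by $t$, letting $t\to0$ and using $M(1)\succeq0$, we obtain $M(1)x=0$. If $x\ne0$, then $M(1)$ is singular. If $x=0$, then $[\eta]\subseteq w^\perp$, so $M$ is singular at the compression $J'$ of $J$ to $w^\perp$. In both cases $M$ is singular at $J'\oplus1\in K_n$. This point is reducible, so it is not unitarily equivalent to $J$.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of (I) in \cite{KS} uses strict matricial separation from non-closed sets, see \cite[Lemma 3.10, Corollary 3.11]{KS}, and this is the step that fails. Let $\bK^\circ$ consist of the points of the above set that do not have $J$ as a compression, up to unitary equivalence. Since $J$ is free extreme, $\bK^\circ$ is matrix convex. It contains $0$, $1$, $J'$ and the $A_t$ with $0<t\le t_0$. The functional from Step 2 is strictly smaller on $K_n^\circ$ than its value $c\|\xi\|^2>0$ at $J$. The cited corollary would give a pencil that is positive definite on $\bK^\circ$ and singular at $J$. By continuity it is positive semidefinite at $J$, and Step 3 then shows that it is singular at $1$ or at $J'$.

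Neither the ``only if'' part of (I) nor statement (II) depends on this step.
\end{remark}

\subsection{The corrected characterization}
Fix $n$ and put $e=\sum_ie_i\otimes e_i\in\C^n\otimes\C^n$. For $B\in K_r$ and $\gamma\in M_{r,n}(\C)$ we have
\begin{equation}\label{eq:phi}
\varphi_T(\gamma^*B\gamma)=\ip{T(B)(I\otimes\gamma)e}{(I\otimes\gamma)e},
\end{equation}
and every vector in $\C^n\otimes\C^r$ has the form $(I\otimes\gamma)e$.

\begin{lemma}\label{lem:h}
The function $h_T(P)$ is jointly continuous in $(T,P)$, and is concave and positively homogeneous in $P$. There is a unique real linear functional $\ell_T\ge h_T$ with $\ell_T(I)=h_T(I)$, and
\[
Z_T=\{P\in\Delta\mid h_T(P)=\ell_T(P)\}.
\]
In particular, $Z_T$ is compact and convex.
\end{lemma}

\begin{proof}
Continuity and homogeneity are clear from the definition. By Theorem \ref{thm:known}(b), $h_T(P)$ is the maximum of $\varphi_T$ over all cp maps $\psi$ with $\psi(1)=P$, which gives concavity. As $I$ is interior to the positive cone, there is a linear $\ell\ge h_T$ with equality at $I$. If $A$ maximizes $\varphi_T$ on $K_n$, then
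\[
\varphi_T(P^{1/2}AP^{1/2})\le h_T(P)\le\ell(P),
\]
with equalities at $I$. The left side is smooth near $I$, so $h_T$ is differentiable at $I$ with derivative $\ell$. Hence $\ell$ is unique, and $h_T$ is affine on $[I,P]$ exactly when $h_T(P)=\ell(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Write $\ell_T(P)=\sum_{i,j}\alpha_{ij}P_{ij}$ with $\alpha$ self-adjoint, and put $L_T=\alpha\otimes1-T$. For every cp map $\psi$ we have
\[
\varphi_{L_T}(\psi)=\ell_T(\psi(1))-\varphi_T(\psi)\ge0,
\]
so $L_T\succeq0$ by \eqref{eq:phi}. Among the cp maps $\psi$ with $\tr\psi(1)=n$, those with $\varphi_{L_T}(\psi)=0$ form a face $\Sigma_T$. By Lemma \ref{lem:h}, $Z_T=\{\psi(1)\mid\psi\in\Sigma_T\}$. If $\varphi_T$ exposes $A$, then $A$ is the only unital member of $\Sigma_T$.

(a) By Theorem \ref{thm:known}(b), $A$ is matrix extreme if and only if it is extreme in $\Sigma_T$. For $\psi_1,\psi_2\in\Sigma_T$, the midpoint of $\psi_1,\psi_2$ is $A$ exactly when the midpoint of $\psi_1(1),\psi_2(1)$ is $I$. Also $\psi_i=A$ exactly when $\psi_i(1)=I$. The claim follows.

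(b) If $\varphi_T$ exposes $A$ and $Z_T=\{I\}$, then $\Sigma_T=\{A\}$ and $L_T(A)e=0$. Suppose $B\in K_n$ and $L_T(B)(I\otimes\gamma)e=0$, normalized so that $\tr\gamma^*\gamma=n$. Then $\gamma^*B\gamma=A$ by \eqref{eq:phi}, and evaluation at $1$ shows that $\gamma$ is unitary. So $L_T$ matricially exposes $A$.

Conversely, let $L$ matricially expose $A$. By Lemma \ref{lem:mexp}, $\ker L(A)$ is spanned by $(\beta\otimes I)e$ for an invertible $\beta$. Replacing $L$ by $\beta^*L\beta$, we may assume $\ker L(A)=\C e$. Suppose $\varphi_L(\gamma^*B\gamma)=0$ with $B\in K_n$ and $\gamma\ne0$. Then $B=U^*AU$ for a unitary $U$, and $(I\otimes U\gamma)e\in\C e$. So $U\gamma$ is scalar and $\gamma^*B\gamma$ is a multiple of $A$. Thus for $T=-L$ the functional $\varphi_T$ exposes $A$, and $h_T\le0$ vanishes on $\Delta$ only at $I$. Hence $\ell_T=0$ and $Z_T=\{I\}$.

(c) Let $\mathcal E_k$ be the set of $T$ for which $Z_T$ contains some $P$ with $\|P-I\|\ge1/k$. By concavity, a point $P\in\Delta$ lies in $Z_T$ exactly when $2h_T(\frac{I+P}2)=h_T(I)+h_T(P)$. So $\mathcal E_k$ is closed, and the union of the boundaries of the $\mathcal E_k$ is meagre. Let $T$ lie outside this union, and suppose that $I$ is extreme in $Z_T\ne\{I\}$. Then $T$ is interior to some $\mathcal E_k$. We derive a contradiction by finding $T_j\to T$ with $Z_{T_j}=\{I\}$.

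Fix $\mu<\min_\Delta h_T$ and consider the finite-dimensional compact convex set
\[
C=\{(P,r)\mid P\in\Delta,\ \mu\le r\le h_T(P)\}.
\]
The graph of $h_T$ over $Z_T$ is a face of $C$, so $(I,h_T(I))$ is extreme in $C$. By Straszewicz's theorem it is a limit of exposed points $(P_j,r_j)$. For large $j$ we have $P_j\succ0$ and $r_j>\mu$. Since $(P_j,\mu)\in C$, the exposing functional is strictly increasing in $r$. It therefore yields an affine function on $\Delta$ that majorizes $h_T$ and touches it only at $P_j$. Extend this function to a linear functional $\ell_j$.

Put $\beta_j=(P_j^{1/2})^{\mathsf T}$ and $T_j=\beta_j^*T\beta_j$, so that $T_j\to T$. Then $\varphi_{T_j}(\psi)=\varphi_T(P_j^{1/2}\psi P_j^{1/2})$, and hence
\[
h_{T_j}(P)=h_T(P_j^{1/2}PP_j^{1/2})\le\ell_j(P_j^{1/2}PP_j^{1/2}),
\]
with equality exactly for the multiples of $I$. By Lemma \ref{lem:h}, $Z_{T_j}=\{I\}$, as required. The last assertion follows from (a) and (b), since matrix exposed points are matrix extreme by those two parts.
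\end{proof}

\begin{thebibliography}{DK19}
\bibitem[A69]{A69} W. Arveson, Subalgebras of $C^*$-algebras, Acta Math. 123 (1969), 141--224.
\bibitem[A08]{A08} W. Arveson, The noncommutative Choquet boundary, J. Amer. Math. Soc. 21 (2008), 1065--1084.
\bibitem[A10]{A10} W. Arveson, The noncommutative Choquet boundary III: operator systems in matrix algebras, Math. Scand. 106 (2010), 196--210.
\bibitem[Cl]{Cl} R. Clou\^atre, Non-commutative peaking phenomena and a local version of the hyperrigidity conjecture, arXiv:1709.01649.
\bibitem[CT]{CT} R. Clou\^atre, I. Thompson, Finite-dimensionality in the non-commutative Choquet boundary: peaking phenomena and $C^*$-liminality, arXiv:2009.10022.
\bibitem[DK15]{DK15} K. R. Davidson, M. Kennedy, The Choquet boundary of an operator system, Duke Math. J. 164 (2015), 2989--3004.
\bibitem[DK19]{DK19} K. R. Davidson, M. Kennedy, Noncommutative Choquet theory, arXiv:1905.08436.
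\bibitem[DP]{DP} K. R. Davidson, B. Passer, Strongly peaking representations and compressions of operator systems, arXiv:2005.11582.
\bibitem[DM]{DM} M. A. Dritschel, S. McCullough, Boundary representations for families of representations of operator algebras and spaces, J. Operator Theory 53 (2005), 159--167.
\bibitem[EW]{EW} E. G. Effros, S. Winkler, Matrix convexity: operator analogues of the bipolar and Hahn-Banach theorems, J. Funct. Anal. 144 (1997), 117--152.
\bibitem[Ev]{Ev} E. Evert, Matrix convex sets without absolute extreme points, arXiv:1708.02331.
\bibitem[EPS]{EPS} E. Evert, B. Passer, T. \v Strekelj, Extreme points of matrix convex sets and their spanning properties, arXiv:2405.07924.
\bibitem[F]{F} D. R. Farenick, Extremal matrix states on operator systems, J. London Math. Soc. 61 (2000), 885--892.
\bibitem[Kl]{Kl} V. L. Klee, Extremal structure of convex sets II, Math. Z. 69 (1958), 90--104.
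\bibitem[KS]{KS} I. Klep, T. \v Strekelj, Facial structure of matrix convex sets, J. Funct. Anal. 283 (2022).
\bibitem[Kls]{Kls} C. Kleski, Boundary representations and pure completely positive maps, arXiv:1110.4149.
\bibitem[Kr]{Kr} T.-L. Kriel, An introduction to matrix convex sets and free spectrahedra, Complex Anal. Oper. Theory 13 (2019), arXiv:1611.03103.
\bibitem[Ma]{Ma} S. Mazur, \"Uber konvexe Mengen in linearen normierten R\"aumen, Studia Math. 4 (1933), 70--84.
\bibitem[Pa]{Pa} V. Paulsen, Completely bounded maps and operator algebras, Cambridge University Press, 2002.
\bibitem[St]{St} S. Straszewicz, \"Uber exponierte Punkte abgeschlossener Punktmengen, Fund. Math. 24 (1935), 139--143.
\bibitem[WW]{WW} C. Webster, S. Winkler, The Krein-Milman theorem in operator convexity, Trans. Amer. Math. Soc. 351 (1999), 307--322.
\end{thebibliography}

\end{document}
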